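# Interacting quantum fields satisfying the microlocal spectrum condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The coefficients of renormalized perturbation theory on a curved spacetime satisfy local commutativity and the microlocal spectrum condition. They do not define a quantum field, because a truncated series is in general not positive. We show that positivity can be restored while both other properties are kept exactly. Take any globally hyperbolic spacetime of dimension $d\ge3$, any polynomial interaction and any order $K$. After addition of $|\lambda|^{K+1}$ times a fixed functional, the Wightman functions truncated at order $\lambda^K$ become those of a local hermitian field on a Hilbert space, and this field satisfies the microlocal spectrum condition. In particular, these axioms have solutions in four dimensions that carry the scattering singularities of the $\phi^4$ theory at a fixed nonzero coupling.

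## 1. Introduction

On a general curved spacetime there is no symmetry group and no energy operator, so that Wightman's axioms must be reformulated. Following Radzikowski [20], Brunetti, Fredenhagen and Köhler [6] replaced positivity of the energy by a condition on wavefront sets. A scalar quantum field is then a sequence of distributions $W_n$ which is positive, satisfies local commutativity, and lies in certain Hörmander spaces $\mathcal D'_{\Gamma_n}$. This point of view led to renormalized perturbation theory on all globally hyperbolic spacetimes [5,18]. It also motivated the study of the spaces $\mathcal D'_\Gamma$ by Dabrowski and Brouder [9].

Perturbation theory yields formal power series. Brunetti and Fredenhagen [5] left aside the question whether these series approximate an actual quantum field, and a related question is raised in [7]. The difficulty is to have the three axioms at once. A lattice or a momentum cutoff destroys local commutativity, while Pauli–Villars fields have negative norm or negative energy.

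We answer the question for these three axioms. Let $\sum_k\lambda^kW^{(k)}$ be the renormalized series of Wightman functions for the interaction $\lambda V(\phi)$, with a coupling which is constant on the whole spacetime (section 2.3).

**Theorem 1.** *Let $M$ be a globally hyperbolic spacetime of dimension $d\geq3$, $V$ a real polynomial and $K\ge0$ an integer. There is a positive local functional $R$, satisfying the microlocal spectrum condition, such that for every $\lambda\in[-1,1]$*
$$W_\lambda=\frac1{1+|\lambda|^{K+1}R_0}\Big(\sum_{k=0}^K\lambda^kW^{(k)}+|\lambda|^{K+1}R\Big)$$
*is the sequence of Wightman functions of a hermitian field on a Hilbert space. This field satisfies local commutativity and the microlocal spectrum condition.*

No ultraviolet cutoff remains in $W_\lambda$. The singularities predicted by perturbation theory are present at fixed coupling:

**Corollary 2.** *For all but countably many $\lambda$, the wavefront set of $W_{\lambda,n}$ contains that of $W^{(k)}_n$ for every $n$ and every $k\le K$.*

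For $\phi^4$ in four dimensions, these include singularities at four points no two of which are joined by a light ray (section 7). Wick polynomials of free fields are smooth there. The whole series can also be realized:

**Corollary 3.** *Fix countably many continuous seminorms on the spaces $\mathcal D'_{\Gamma_n}$. There are local states satisfying the microlocal spectrum condition, depending on $\lambda$, which have the asymptotic expansion $\sum_k\lambda^kW^{(k)}$ to all orders in each of these seminorms.*

The theorem concerns only the three axioms above. The functional $R$ is not unique, and it may be more singular at short distances than the perturbative terms. We do not claim a nonlinear field equation, the time-slice property or an operator product expansion for $W_\lambda$. On Minkowski space we do not claim Poincaré invariance or the exact spectrum condition. Thus there is no conflict with the triviality theorem of [1].

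The idea is to observe the interacting field with a probe. The probe is a free field in one more dimension, coupled to $\phi$ along $M$ and read at a small distance $\mu$ from $M$. The observed field is exactly local and tends to the interacting field as $\mu\to0$. Apart from a Gaussian factor, its correlation functions are smooth. The failure of positivity caused by truncation is therefore smooth, and a smooth failure can be repaired without changing any wavefront set. A sum over dyadic values of $\mu$ then gives $R$.

Section 2 states the axioms and defines the series. Section 3 shows how smooth errors are repaired. The auxiliary field is built in section 4, and section 5 proves that the order of time-ordered products grows linearly with their size. These results are combined in section 6. The three statements above are deduced in section 7.

## 2. The axioms and the perturbation series

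Throughout, $M$ is connected and globally hyperbolic, of signature $(+,-,\dots,-)$. We write $x^0$ for the value at $x$ of a fixed Cauchy temporal function. The Lorentzian distance $\tau(x,x')$ is taken symmetric, and it vanishes unless the points are timelike related. We fix an exhaustion of $M$ by open sets $O_1\Subset O_2\Subset\cdots$.

### 2.1 What is known

Let $\mathcal U$ be the tensor algebra over $\mathcal D(M)$, with the involution that conjugates the factors and reverses their order. A *functional* is a sequence $W_n\in\mathcal D'(M^n)$, $n\ge0$. It is *local* if $W_n$ is symmetric in two neighbouring arguments wherever these are causally disjoint. It is *positive* if $W(F^*F)\ge0$ for all $F\in\mathcal U$, and it is a *state* if also $W_0=1$. A positive functional defines a Hilbert space, a hermitian field, and vectors $\Psi_W(F)$ with $\|\Psi_W(F)\|^2=W(F^*F)$.

Constructive methods give interacting fields in dimensions two and three [15]. The four-dimensional solutions of the axioms known to us are built from free or generalized free fields [6,22]. Gottschalk and Thaler [16] constructed interacting models on curved spacetimes with an indefinite metric. The closest result to ours is due to Yngvason [24]: on Minkowski space, every local $n$-point distribution is a linear combination of positive local functionals. No spectrum condition is imposed there. We borrow the strategy of dominating a given functional by a positive local one.

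We give $\mathcal D'_\Gamma$ its normal topology and use two groups of results.

* The space $\mathcal D'_\Gamma$ is complete. Its topology is defined by that of $\mathcal D'$ and countably many further seminorms. Its bounded sets have locally bounded order [9].
* Under Hörmander's wavefront conditions, pull-backs and proper push-forwards are continuous, uniformly for compact smooth families of maps. Products and tensor products are hypocontinuous [3]. All these operations therefore preserve bounded sets.

### 2.2 The microlocal spectrum condition

As in Hollands and Wald [19], we use graphs with internal vertices, which account for scattering.

A *graph* is an ordered list $y_1,\dots,y_q$ of points with finitely many lines. A *line* from $y_a$ to $y_b$, where $a<b$, is a null geodesic segment joining them, possibly reduced to a point. It carries a nonzero future-directed null covector $p$, cotangent to it and parallel along it. It contributes $p$ at $y_a$ and $-p$ at $y_b$. Let $k_a$ be the sum of the contributions at $y_a$. If there is a line, then $k_a$ is nonzero and future causal at the first vertex met by a line, and nonzero and past causal at the last.

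For compact $X\subset M$, consider the graphs in $X$ such that:

* $k_a=0$ except at $n$ marked vertices;
* the sequence $y^0_1,\dots,y^0_q$ splits into at most $3n+2$ monotone runs.

Let $\Gamma_n(X)$ be the closure in $T^*M^n\setminus0$ of the set of nonzero covectors formed by the marked pairs $(y_a,k_a)$, taken in their order.

**Definition 4.** Given compact sets $X_l\supset O_l$, let $\Gamma_n$ be the closed cone of covectors which belong to $\Gamma_n(X_l)$ whenever their base point is in $O_l^n$. A functional satisfies the *microlocal spectrum condition* if, for some choice of the $X_l$, we have $W_n\in\mathcal D'_{\Gamma_n}$ for all $n$.

**Lemma 5.** *The first nonzero entry of a covector in $\Gamma_n$ is future causal and the last is past causal. On Minkowski space, and on spacetimes whose holonomy contains $SO^+(1,d-1)$, the cone $\Gamma_n$ is contained in the cone of [6, Def. 4.1].*

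*Proof.* Put $\varepsilon(p)=\langle p,dx^0\rangle$. Over the compact set $J^+(X)\cap J^-(X)$, this is comparable to $|p|$ for future causal $p$, and $|d\log\varepsilon/dx^0|\le C$ along null geodesics. The numbers $\ell_a=\sum_{b<a}|y^0_{b+1}-y^0_b|$ are bounded in terms of $n$ and $X$.

The weighted energy $e^{-C\ell_a}\varepsilon(p)$ of a line is no larger at its last vertex than at its first. Hence $\sum_{b<a}e^{-C\ell_b}\varepsilon(k_b)$ bounds the total weighted energy of the lines ending at $y_a$. It follows that
$$\operatorname{dist}(k_a,\bar V^+)\le C'\sum_{b<a}|k_b|.$$
This inequality passes to the closure and proves the claim on the first entry. Reversing the order gives the claim on the last.

The graphs of [6] have no internal vertices, and their edges are arbitrary curves carrying parallel causal covectors. On Minkowski space, the partial sums $k_1+\dots+k_a$ are future causal and the total sum is zero. We place these partial sums on edges joining consecutive marked points.

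With full holonomy, two null edges can carry any nonzero future causal covector to any other. We write each intermediate entry as a difference of such covectors and join it to the first and last nonzero entries. If there is no intermediate entry, we join these two directly. ∎

### 2.3 The perturbation series

Let $\Gamma_+$ be the closed cone of all $(x,p;x',-p')$ such that either $(x,p)$ and $(x',p')$ are the ends of a line, or $x=x'$ and $p=p'\neq0$ is future causal. The second case is a sum of lines reduced to a point. Signs are chosen so that Hadamard two-point functions belong to $\mathcal D'_{\Gamma_+}$.

Consider hermitian Gaussian fields which commute at causally disjoint points, and whose matrix of two-point functions is of positive type with entries in $\mathcal D'_{\Gamma_+}$. Their microcausal Wick polynomials form a $*$-algebra $\mathcal A$, in which we impose no field equation. The constant term is a state on $\mathcal A$, with vector $\Omega$. The construction in [4,17,18] uses only the properties just listed.

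Let $\phi$ be a Klein–Gordon field in a quasifree Hadamard state. We fix time-ordered products $\mathrm T$ of its powers. They are symmetric, causal and unitary, they satisfy $\mathrm T(\phi)=\phi$, and they obey the Wick expansion with coefficients
$$t_A=\langle\Omega,\mathrm T(A_1(x_1)\cdots A_k(x_k))\Omega\rangle .$$
The *size* $|A|$ of a list of monomials is their number plus their total degree. We assume that $t_A$ is smooth for $k=1$, that its wavefront set on the total diagonal is conormal to it, and that its transversal scaling degree there is $O(|A|)$. The prescriptions of [5,18] have these properties.

For a local interaction $H$, let $S(H)=\mathrm T\exp(iH)$. Unitarity means $S^*=S^{-1}$, and causality means
$$S(F+H+F')=S(F+H)S(H)^{-1}S(H+F')\quad\text{if }\operatorname{supp}F\cap J^-(\operatorname{supp}F')=\emptyset. \tag{1}$$
Given a Lagrangian $\mathcal L$ and a real $g\in\mathcal D(M)$, we write $S(g)$ for $S(\int g\mathcal L)$. Bogoliubov's interacting field is $\phi_g(f)=S(g)^{-1}\mathrm T(\phi(f)S(g))$.

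To remove $g$ we use a variant of the arguments of [5,8]. Call $\dot S(g)$ an *insertion* in a compact set $X$ if:

* $S(g)^{-1}\dot S(g)$ is unaffected by changes of $g$ supported outside $J^-(X)$;
* $\dot S(g)S(g)^{-1}$ is unaffected by changes of $g$ supported outside $J^+(X)$.

By (1), $\mathrm T(\phi(f)S(g))$ is an insertion in $\operatorname{supp}f$. Fix a smooth real $\theta$, equal to $1$ for $x^0\le0$ and to $0$ for $x^0\ge1$.

**Lemma 6.** *For an insertion in $X$, the element*
$$Z(g)=S(\theta g)\,S(g)^{-1}\dot S(g)\,S(\theta g)^{-1}$$
*is unaffected by changes of $g$ supported outside a compact set which depends only on $X$.*

*Proof.* Let $X'$ be a compact neighbourhood of $X\cup(J^-(X)\cap\{x^0\ge0\})$. We change $g$ by $b$ and consider three regions, which cover the complement of a compact set.

If $b$ is supported in $\{x^0>1\}\setminus J^-(X)$, then $\theta b=0$ and the claim is clear.

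Let $b$ be supported in $\{x^0<0\}\setminus J^+(X)$. By (1), $Q=S(\theta g)S(g)^{-1}$ is unchanged. So is $Z=Q\dot SS^{-1}Q^{-1}$.

Finally, let $b$ be supported in $\{-1<x^0<2\}$ and causally disjoint from $X'$. Choose $\chi$ supported in $X'$ and equal to $1$ near $J^-(X)\cap\{x^0\ge0\}$, and put $g_1=\theta g+\chi(1-\theta)g$. Then $A=S(g)^{-1}\dot S(g)$ is unchanged and equals $S(g_1)^{-1}\dot S(g_1)$. By (1),
$$Y:=S(\theta g)^{-1}S(\theta g+\theta b)=S(g_1)^{-1}S(g_1+\theta b).$$
The two properties of an insertion show that $\dot S(g_1+\theta b)$ equals both $S(g_1)YA$ and $S(g_1)AY$. Hence $Y$ commutes with $A$, and $Z$ is unchanged. ∎

Apply the lemma to $\bar O_l$. Choose $g_l$ equal to $1$ near $\bar O_l$ and near the resulting compact set. From now on the cones $\Gamma_n$ are those defined by $X_l=\operatorname{supp}g_l$.

Take $\mathcal L=\lambda V(\phi)$ and $f\in\mathcal D(O_l)$, and let $\Phi(f)$ be $Z(g_l)$ for the insertion $\mathrm T(\phi(f)S)$. This defines a formal hermitian field on all of $M$, which is local by (1). For $F\in\mathcal U$ we write
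$$\Phi(F)\Omega=\sum_k\lambda^k\Psi^{(k)}(F),\qquad W^{(k)}(F)=\langle\Omega,\Psi^{(k)}(F)\rangle .$$

## 3. Domination of forms

A *form* is a sesquilinear map $D$ on $\mathcal U$ given by distributions $D_{n,n'}$ on $M^n\times M^{n'}$. A functional $W$ is identified with the form $W(F^*F')$. For positive $R$ we write $D\prec R$ if
$$|D(F,F')|\le\|\Psi_R(F)\|\,\|\Psi_R(F')\| .$$
By the Cauchy–Schwarz inequality, such relations can be added.

Let $D\circledast D'$ be the pull-back of $D\otimes D'$ by the homomorphism $\mathcal U\to\mathcal U\otimes\mathcal U$ given by $f\mapsto f\otimes1+1\otimes f$. Its kernel is the sum over all ways of distributing the variables between $D$ and $D'$. For functionals this describes the sum of two independent fields, so it preserves positivity and locality. A tensor product of contractions is a contraction. Hence $D\prec R$ and $D'\prec R'$ imply $D\circledast D'\prec R\circledast R'$.

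For a real smooth function $\chi$, we write $\chi F$ and $D\circ\chi$ for multiplication by $\chi$ in every variable.

### 3.1 Extraction of coefficients

Let $\nu$ be the law of $e^u$, where $u$ is a standard Gaussian variable. The next lemma expresses the indeterminacy of its moment problem, which goes back to Stieltjes.

**Lemma 7.** *A Laurent polynomial $P(\zeta)=\sum P_k\zeta^k$ with values in a Hilbert space satisfies $\|P_k\|\le e^{(\pi^2-k^2)/2}\|P\|_{L^2(\nu)}$.*

*Proof.* The function $q_k(u)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{i\alpha(u-k)+\alpha^2/2}d\alpha$ is bounded by $e^{\pi^2/2}$. The Gaussian expectation of $e^{lu}q_k(u)$ is $e^{k^2/2}\delta_{kl}$. ∎

The lemma applies to several variables by iteration.

### 3.2 Smooth forms

A smooth function on $M^n\times M^{n'}$ is *$\mu$-symmetric* if it is symmetric in two neighbouring variables of the same group wherever their distance $\tau$ is less than $\mu$. This is locality with a margin inside the light cone. We dominate such functions by fields built from Coxeter groups; see [2] for related uses of these groups.

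**Lemma 8.** *Fix $n,n'$ and a real $\chi\in\mathcal D(O_l)$. For $0<\mu\le1$ and $\mu$-symmetric $U$, there is a positive local functional $Y$ with smooth kernels such that $U\circ\chi\prec Y$ and*
$$\|Y_m\|_{C^r}\le C\mu^{-r'}\|U\|_{C^{r'}(O_l^{n+n'})}\qquad(m,r\ge0).$$
*Here $C$ and $r'$ do not depend on $U$ or $\mu$.*

*Proof.* Let $x,x'\in\bar O_l$ with $\tau(x,x')\ge\mu$. A maximizing geodesic between them, parametrized by $[0,1]$, has Lorentzian squared speed at least $\mu^2$. Its speed in an auxiliary Riemannian metric is uniformly bounded. It therefore stays timelike under perturbations of size $\epsilon\mu^2$ in $C^1$, for a fixed small $\epsilon$.

Cover $\operatorname{supp}\chi$ by $O(\mu^{-2d})$ cells $c$ whose diameter is a small multiple of $\mu^2$. Write $\chi=\sum\chi_c$, with real $\chi_c\in\mathcal D(c)$ and $\|\chi_c\|_{C^r}=O(\mu^{-2r})$. Call two cells *compatible* if some point of one is not timelike related to some point of the other. By the preceding remark, $\tau<\mu$ on the product of two compatible cells.

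For $\mathbf c=(c_1,\dots,c_n)$, let $\Pi(\mathbf c)$ be the set of permutations that preserve the order of every incompatible pair. Each is obtained by successive exchanges of compatible neighbours. Put $\chi_{\mathbf c}=\bigotimes\chi_{c_i}$, and let $u^\pi$ denote $u$ with its variables permuted.

If $u$ is $\mu$-symmetric on $M^n$ and $\pi\in\Pi(\mathbf c)$, then $(\chi_{\mathbf c}u)^\pi=\chi_{\pi\mathbf c}u$. Moreover $\pi^{-1}\in\Pi(\pi\mathbf c)$ and $|\Pi(\pi\mathbf c)|=|\Pi(\mathbf c)|$. Hence
$$\chi^{\otimes n}u=\sum_{\mathbf c}\frac1{|\Pi(\mathbf c)|}\sum_{\pi\in\Pi(\mathbf c)}(\chi_{\mathbf c}u)^\pi .$$

Apply this to both groups of variables of $U$. Then expand $U$ in real Fourier series on products of finitely many fixed charts. We obtain
$$(U\circ\chi)(F,F')=\sum_\alpha a_\alpha\,\overline{\ell_\alpha(F)}\,\ell'_\alpha(F'),$$
where each linear form is of the type
$$\ell(F)=\sum_{\pi\in\Pi(\mathbf c)}\int F_n\;f_{\pi(1)}\otimes\dots\otimes f_{\pi(n)},$$
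with real $f_i\in\mathcal D(c_i)$. The index $\alpha$ consists of cells and a frequency $\xi$. We have $\|f_i\|_{C^r}=O(\mu^{-2r}\langle\xi\rangle^r)$, and $|a_\alpha|\le C\langle\xi\rangle^{-r'}\|U\|_{C^{r'}}$ for every $r'$.

It remains to dominate one such $\ell$. Consider the group generated by involutions $e_1,\dots,e_n$, with the relation $e_ie_j=e_je_i$ whenever $c_i$ and $c_j$ are compatible. In its regular representation define
$$b_\zeta(x)=\sum_i\zeta_if_i(x)e_i .$$
This field is smooth and hermitian. It is local, because causally disjoint points lie in compatible cells. Let $Y^\ell$ be its functional in the vector $\delta_1$, averaged over $\zeta$ with $\nu^{\otimes n}$.

We have $e_{\pi(1)}\cdots e_{\pi(n)}=e_1\cdots e_n$ exactly when $\pi\in\Pi(\mathbf c)$. Indeed, the order of an incompatible pair is detected by sending all other generators to $1$. Thus $\ell(F)$ is the coefficient of $\zeta_1\cdots\zeta_n$ in $\langle\delta_{e_1\cdots e_n},b_\zeta(F)\delta_1\rangle$. Lemma 7 gives $|\ell(F)|^2\le C_nY^\ell(F^*F)$.

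Finally, $\|Y^\ell_m\|_{C^r}\le C\max_i\|f_i\|^m_{C^r}$. So $Y=C\sum|a_\alpha|(Y^{\ell_\alpha}+Y^{\ell'_\alpha})$ has the required properties. ∎

### 3.3 Summation over degrees and regions

Given integers $r(n,l)$, consider the functionals such that $W_n\in\mathcal D'_{\Gamma_n}$ and $W_n$ is bounded on $\mathcal D(O_l^n)$ for the $C^{r(n,l)}$ norm. By the results of [9] quoted above, they form a Fréchet space, which we call a *space of fixed order*. Every bounded subset of $\prod_n\mathcal D'_{\Gamma_n}$ is bounded in such a space.

**Lemma 9.** *Let $\mathcal F$ be a space of fixed order and $D$ a form. Suppose that for all $n,n'$ and all real $\chi\in\mathcal D(M)$, the form $D_{n,n'}\circ\chi$ is dominated by a positive local element of $\mathcal F$. Then so is $D$.*

*Proof.* Choose real $\chi_l\in\mathcal D(O_{l+1})$ equal to $1$ on $O_l$, and let $\chi_0=0$. Put $I_{n,l}F=(\chi_l^{\otimes n}-\chi_{l-1}^{\otimes n})F_n$ for $n,l\ge1$, and $I_{0,1}F=F_0$. These maps add up to the identity.

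Let $R\in\mathcal F$ be positive and local, and let $n\ge1$. For $\rho,\rho'\ge1$ put
$$\chi^\zeta=\rho\zeta_1\big(\chi_{l-1}+\rho'\zeta_2(\chi_l-\chi_{l-1})\big).$$
The vector $\Psi_R(I_{n,l}F)$ is the sum over $i\ge1$ of $\rho^{-n}\rho'^{-i}$ times the coefficient of $\zeta_1^n\zeta_2^i$ in $\Psi_R(\chi^\zeta F)$. By Lemma 7,
$$\|\Psi_R(I_{n,l}F)\|^2\le R^{n,l}(F^*F),\qquad R^{n,l}=C\rho^{-2n}\rho'^{-2}\int R\circ\chi^\zeta\,d\nu^{\otimes2}.$$
As $\rho\to\infty$, the components of $R^{n,l}$ of degree less than $2n$ tend to zero. As $\rho'\to\infty$, its restriction to $O_{l-1}$ tends to zero. So, given finitely many seminorms of $\mathcal F$, we can make $R^{n,l}$ arbitrarily small in them as soon as $n+l$ is large.

By hypothesis, $D(I_{n,l}\,\cdot,I_{n',l'}\,\cdot)\prec\delta R^{n,l}+\delta^{-1}R^{n',l'}$ for a suitable $R$ and every $\delta>0$. Suppose $n+l\le n'+l'$; the other case is symmetric. We first choose $\delta$ to make the first term small, and then adjust the second term. The resulting series over all $(n,l,n',l')$ can thus be made absolutely convergent in $\mathcal F$. Its sum dominates $D$. ∎

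## 4. An auxiliary field

Let $P=\Box+1$ on $M$, and consider $P-\partial_s^2$ on $M\times\mathbb R$. This operator has a quasifree Hadamard state invariant under translations and reflections of $s$. It is obtained by applying the deformation argument of [14] to the factor $M$ and transporting an ultrastatic ground state.

Write $\omega(x,y;s-s')$ for its two-point function and $E(x,y;s-s')$ for the retarded kernel. For an even function $h$ put
$$\omega[h]=\int\omega(\cdot,\cdot\,;s)h(s)\,ds,\qquad E[h]=\int E(\cdot,\cdot\,;s)h(s)\,ds .$$
Let $\sigma_h$ be the field smeared in $s$ with a real even $h$, and let $\sigma=\sigma_\delta$ be its restriction to $s=0$. These fields are taken independent of $\phi$. Their two-point functions are $\omega[h*h']$, and
$$\omega[h](x,y)-\omega[h](y,x)=-i\big(E[h](x,y)-E[h](y,x)\big). \tag{2}$$

The covectors of $\omega[h]$, for $h$ smooth or equal to $\delta$, come from null geodesics of $M\times\mathbb R$ with zero momentum or zero displacement in $s$. Such a geodesic lies in a copy of $M$ or is reduced to a point. Hence $\omega[h]\in\mathcal D'_{\Gamma_+}$, and section 2.3 provides an algebra $\mathcal A$ containing all these fields.

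Let $\Gamma_E$ be the union of $\Gamma_+$, $-\Gamma_+$ and the conormal bundle of the diagonal of $M^2$. No covector in $\Gamma_E$ has a zero entry.

**Lemma 10.** *Fix $N\ge1$. For $0<\mu\le1$ there are real even test functions $h_\mu$, supported in $\mu\le|s|\le2\mu$, with the following properties.*

*(i) The family $\mu^{-2N}(E[h_\mu]-\delta)$ is bounded in $\mathcal D'_{\Gamma_E}$. The families $\mu^{-2N}\omega[h_\mu]$ and $\mu^{-4N}\omega[h_\mu*h_{\mu'}]$, where $\mu\le\mu'\le2\mu$, are bounded in $\mathcal D'_{\Gamma_+}$.*

*(ii) The kernels $E[h_\mu]$ and $\omega[h_\mu]$ are smooth. On each compact set their $C^r$ norms are $O(\mu^{-4r-c})$, with $c$ independent of $r$.*

*(iii) The kernel $E[h_\mu](x,y)$ is supported where $y\in J^-(x)$ and $\tau(x,y)\ge\mu$.*

*Proof.* Take an even $\beta\in\mathcal D(-2,2)$ equal to $1$ on $[-1,1]$, and set
$$\varphi_\mu(s)=-\frac{s^{2N}}{(2N)!}\,\beta(s/\mu),\qquad h_\mu=\varphi_\mu^{(2N+2)} .$$
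Item (iii) follows from the support of $E$.

The field equation gives $\omega[f'']=P\omega[f]$ and $E[f'']=PE[f]-f(0)\delta$. Therefore
$$\omega[h_\mu]=P^{N+1}\omega[\varphi_\mu],\qquad E[h_\mu]=\delta+P^{N+1}E[\varphi_\mu].$$
The functions $\mu^{-2N}\varphi_\mu$ are uniformly bounded and their supports shrink to $0$. They form a bounded set of distributions with wavefront set over $s=0$, and so do the $\mu^{-4N}\varphi_\mu*\varphi_{\mu'}$. Since $\mathrm{WF}(\omega)$ contains no multiple of $ds$, multiplication and integration in $s$ give (i) for $\omega$.

For $E$, multiples of $ds$ occur at $x=y$, $s=0$, and we remove them as follows. Let $(k,m)$ be dual to $(x,s)$ in a chart. The operator $P-\partial_s^2$ is elliptic near $k=0$. Let $Q$ be a microlocal parametrix there, with symbol $q(x,k,m)\in S^{-2}$ supported in $|k|\le\epsilon|m|$. By elliptic regularity $\mathrm{WF}(E-Q)$ contains no multiple of $ds$, so the previous argument applies to $E-Q$.

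The operator $Q[f]$ has symbol $\frac1{2\pi}\int q(x,k,m)\hat f(m)\,dm$. This symbol is bounded in $S^{-1}$ when $f$ is bounded in $L^1$. The kernels $\mu^{-2N}Q[\varphi_\mu]$ are therefore bounded in the Hörmander space of the conormal bundle. This proves (i).

Let $E_0$ be the retarded inverse of $P$. If $f$ vanishes near $0$, uniqueness of retarded solutions gives $E[f]=E_0E[f'']=E[f'']E_0$. Thus
$$E[h_\mu]=E_0^L\,E[h_\mu^{(4L)}]\,E_0^L .$$
When the outer variables stay in a compact set, so do all intermediate ones. There the middle factor is a distribution of fixed order $r_0$ and of norm $O(\mu^{-4L-r_0-2})$. Each $E_0$ gains one Sobolev derivative [11]. Taking $L=r+\text{const}$ proves (ii) for $E$.

The kernel $\omega[h_\mu]$ and its transpose are bounded in the Hörmander spaces of the disjoint cones $\Gamma_+$ and $-\Gamma_+$. By (2), the localized Fourier transform of $\omega[h_\mu]$ is bounded by that of the right-hand side of (2) plus a fixed rapidly decreasing function. This proves (ii) for $\omega$. ∎

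## 5. The order of time-ordered products

We need time-ordered products of monomials in $\phi$ and $\sigma$, with orders growing at most linearly in their size. We run the Epstein–Glaser induction [5,12] and keep track of the orders. The scaling method is that of [5,10].

### 5.1 Growth and degree

A family of distributions has *growth* $\gamma\ge0$ in given coordinates if, locally, $\widehat{\varphi u}(\xi)=O(\langle\xi\rangle^\gamma)$ uniformly in $u$ for each test function $\varphi$. On $M^k$ we use product charts, with the same chart at equal points. Growth $\gamma$ on $M^k$ implies order at most $\gamma+dk+1$.

**Lemma 11.** *Let $u(x,y)$ and $v(x,y')$ share $q$ variables $x$. Suppose they range over bounded sets of Hörmander spaces satisfying the criterion for multiplication, with growths $\gamma$ and $\gamma'$. Then $uv$ has growth $\gamma+\gamma'+q$.*

*Proof.* After localization, the Fourier transform of $uv$ is $\int\hat u(\xi-\alpha,\eta)\hat v(\alpha,\eta')\,d\alpha$, up to a constant. For $|\alpha|\ge C\langle(\xi,\eta,\eta')\rangle$, one factor decreases rapidly by the criterion. The remaining region gives the stated power. ∎

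For a distribution $u$ on $M^k$ put, in a chart,
$$u_\mu(x,y)=u(x+\mu y_1,\dots,x+\mu y_{k-1},x),\qquad y\in\mathbb R^D,\quad D=d(k-1).$$
Let $(\xi,\eta)$ be dual to $(x,y)$. We say that $u$ has *degree* $\gamma$ if the following holds in every chart, locally in $x$, for $|y|<2$ and small $\mu$: the family $\mu^\gamma u_\mu$ has growth $\gamma$ and is bounded in the Hörmander space of some cone $\{|\xi|\le C|\eta|\}$.

The radius $2$ can be changed by rescaling $\mu$. Degree $\gamma$ implies growth $\gamma$ near the diagonal. Letting $\mu\to0$ shows that $\mathrm{WF}(u)$ is conormal on the diagonal.

**Lemma 12.** *Let $\gamma>D$ be a non-integer. Let $u$ be defined off the total diagonal and satisfy the conditions of degree $\gamma$ for $\frac18<|y|<2$. Then $u$ has an extension of degree $\gamma$. More generally, an extension has degree $\gamma$ as soon as its wavefront set is conormal on the diagonal and its scaled family is bounded in $\mathcal D'$.*

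*Proof.* We work in a chart and rescale so that the hypothesis holds for $\mu\le1$. Choose $w\in\mathcal D(|y|<1)$ equal to $1$ for $|y|\le\frac12$, and put $\psi(y)=w(y)-w(2y)$. Let $\rho$ be the integer with $\rho-1<\gamma-D<\rho$. Let $\varphi^T$ be the Taylor polynomial of $\varphi$ in $y$ of degree $\rho-1$. With $\kappa$ running over powers of $2$, define
$$\langle\bar u,\varphi\rangle=\langle u,(1-w)\varphi\rangle+\sum_{\kappa\le1}\langle u,\psi(y/\kappa)(\varphi-\varphi^T)\rangle .$$
For dyadic $\mu$, and $\varphi$ supported in $|y|<\frac12$, this gives
$$\mu^\gamma\langle\bar u_\mu,\varphi\rangle=\sum_{\kappa\le1/\mu}\kappa^{D-\gamma}\big\langle(\kappa\mu)^\gamma u_{\kappa\mu},\ \psi(y)\,(\varphi-\varphi^T)(x,\kappa y)\big\rangle .$$
Take $\varphi=\varphi_0e^{i(\xi x+\eta y)}$. There are three contributions.

* For $\kappa\langle\eta\rangle\le1$, the test function is $(\kappa\langle\eta\rangle)^\rho e^{i\xi x}$ times a member of a bounded set. The sum is $O(\langle\eta\rangle^{\gamma-D}\langle\xi\rangle^{-\infty})$.
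* For $\kappa\langle\eta\rangle>1$, the Taylor part has the same form with exponent $\rho-1$. Its sum obeys the same bound.
* The remaining part occurs only for $\langle\eta\rangle^{-1}<\kappa\le1$ and has frequency $(\xi,\kappa\eta)$. Each pairing is $O((\kappa\langle\eta\rangle)^\gamma)$, and it is $O(\langle\xi\rangle^{-\infty})$ if $|\xi|\ge2C|\eta|$. The sum is $O(\langle\eta\rangle^\gamma)$ and decreases rapidly in that cone.

So $\bar u$ is an extension of degree $\gamma$ in this chart.

An extension with the two weaker properties differs from $\bar u$ by $\sum c_\alpha(x)\partial^\alpha\delta(y)$, with smooth $c_\alpha$ and $|\alpha|<\gamma-D$. These terms have degree $\gamma$. The two weaker properties do not depend on the chart and are preserved by partitions of unity. The local extensions can therefore be glued. ∎

### 5.2 The induction

**Proposition 13.** *The time-ordered products extend to monomials in $\phi$ and $\sigma$, keeping symmetry, causality, unitarity and the Wick expansion. Let $u$ be the expectation value of a product of time-ordered products and their adjoints, of total size $m$. Then:*

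*(i) $u$ has order at most $Cm$, where $C$ does not depend on $u$;*

*(ii) after equal points within each factor are identified, every covector of $\mathrm{WF}(u)$ is that of a graph. The factors appear in their order, and each gives one monotone run.*

*Proof.* We first examine the two-point functions of $\phi$ and $\sigma$. Green operators are locally bounded on $L^2$. By the argument ending the proof of Lemma 10, a Hadamard function has growth $0$. Hence $\omega[\delta]$ has growth $2$.

Near the diagonal we use the Hadamard form [20,23], in dimensions $d$ and $d+1$. Both functions are finite sums of smooth multiples of pull-backs, by normal coordinates, of distributions on Minkowski space. These distributions are homogeneous up to logarithms and have future causal wavefront covectors. The rescaled coordinates $\mu^{-1}\exp_x^{-1}(x+\mu y)$ are smooth up to $\mu=0$ and invertible in $y$. So both functions have finite degree, and their scaled covectors satisfy $\varepsilon(\eta)\ge|\eta|$ for a suitable linear form $\varepsilon$.

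Fix a large irrational $c$ and put $\gamma(A)=c(2|A|-1)$. We prove by induction on the number $k$ of monomials that $t_A$ has degree $\gamma(A)$, has growth $\gamma(A)$ everywhere, and satisfies (ii) with its points in order of decreasing time. For $k=1$ it is smooth.

*Products.* By Wick's theorem, the expectation of $\mathrm T_I\mathrm T_{I^c}$ is a sum of terms
$$t_{A'}(x_I)\,t_{A''}(x_{I^c})\prod_{e=1}^q\omega_e,\qquad |A|=|A'|+|A''|+2q, \tag{3}$$
where each two-point function $\omega_e$ joins $I$ to $I^c$. A graph with a line has a nonzero covector. So Hörmander's criterion holds at each multiplication, and (3) satisfies (ii). By Lemma 11 its growth is at most $\gamma(A')+\gamma(A'')+c(1+q)\le\gamma(A)$.

To find its degree, write all the points as $x+\mu y_i$, $1\le i\le k$. This adds a redundant variable through a uniformly invertible linear map. The covectors of each factor satisfy $\sum\eta_i=\mu\xi$. For any $\delta>0$ and small $\mu$, its cone is therefore contained in $\{|\sum\eta_i|\le\delta|\eta|\}$.

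Let $\eta=\eta'+\eta''+\sum_e\eta^e$ be a sum of covectors of the factors. Applying $\varepsilon$ to the entries indexed by $I$ and adding gives $\sum_e|\eta^e|\le C(|\eta|+\delta|\eta'|)$. We also have $|\eta'|+|\eta''|\le C(|\eta|+\sum_e|\eta^e|)$. For small $\delta$ it follows that
$$|\eta'|+|\eta''|+\sum_e|\eta^e|\le C'|\eta| .$$
So the scaled factors satisfy Hörmander's criterion uniformly, and their product has a cone of the form $|\xi|\le C''|\eta|$. By Lemma 11, (3) has degree $\gamma(A)$. The same arguments apply to more than two factors and to complex conjugates.

*Extension.* Off the total diagonal, causality prescribes $t_A$ locally as a sum of terms (3), with no point of $I$ in the past of a point of $I^c$. The new lines go from later to earlier times, so (ii) holds there with a single run.

For $y\neq0$, some linear function with timelike differential separates the points into two groups. This gives a factorization valid near $y$ for all small $\mu$. By compactness, the hypothesis of Lemma 12 holds.

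If $A$ contains only $\phi$, we keep the given $t_A$. It has degree $\gamma(A)$ by the last assertion of that lemma. Otherwise we take the extension provided by the lemma. As usual [12], we then symmetrize and replace $\mathrm T_k$ by $\frac12(\mathrm T_k+\bar{\mathrm T}_k^*)$ to obtain unitarity. The antichronological product $\bar{\mathrm T}_k$ is a sum of products of time-ordered products, so the degree is preserved.

On the diagonal, the degree implies both the growth bound and (ii). This completes the induction. The paragraph on products then gives the proposition. ∎

## 6. Construction of the positive functional

### 6.1 The observed field

We use the auxiliary field as a probe, in the spirit of the measurement schemes of [13]. Put $p=K+1$ and consider, with a formal parameter $z$, the Lagrangian
$$\mathcal L=zV(\phi)+z^p\sigma\phi .$$
Let $h=v_1h_\mu+v_2h_{2\mu}$ with real $v_1,v_2$. Put $r_x^-=E[h](x,\cdot)$ and $r^+_x=E[h](\cdot,x)$.

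Let $\partial_u$ be the derivation of $\mathcal A$ that shifts $\sigma$ by the smooth function $u$ and fixes the other fields. For $S=S(g)$, the Wick expansion gives $\partial_uS=iz^p\,\mathrm T(\phi(gu)S)$. If $A$ contains only $\phi$ and $\sigma$, then (2) gives
$$[\sigma_h(x),A]=-i\,\partial_{r^-_x-r^+_x}A. \tag{4}$$
We can therefore define
$$\dot S_x=z^{-p}\big(S\sigma_h(x)-i\partial_{r^-_x}S\big)=z^{-p}\big(\sigma_h(x)S-i\partial_{r^+_x}S\big).$$
These two expressions and (1) show that $\dot S_x$, smeared in $x$, is an insertion. Lemma 6 then defines a formal hermitian field on $M$. On $O_l$, with $g=g_l$, it is
$$B_h(x)=S(\theta g)\big(z^{-p}\sigma_h(x)+\phi_g(g\,r^-_x)\big)S(\theta g)^{-1}. \tag{5}$$
Let $\Psi^{(k)}_h(F)$ and $W^{(k)}_h(F)$ be the coefficients of $z^k$ in $B_h(F)\Omega$ and in $\langle\Omega,B_h(F)\Omega\rangle$. In degree $n$ they vanish for $k<-pn$.

**Lemma 14.** *Where $\tau(x,x')<2\mu$ we have $[B_h(x),B_h(x')]=z^{-2p}[\sigma_h(x),\sigma_h(x')]$. In particular, each $W^{(k)}_h$ is local.*

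*Proof.* Put $J_u=-iS^{-1}\partial_uS=z^p\phi_g(gu)$. Since the derivations commute, $[J_u,J_{u'}]=i(\partial_uJ_{u'}-\partial_{u'}J_u)$. Together with (4), this gives
$$[\sigma_h(x)+J_{r_x^-},\,\sigma_h(x')+J_{r_{x'}^-}]=[\sigma_h(x),\sigma_h(x')]+i\partial_{r^+_x}J_{r^-_{x'}}-i\partial_{r^+_{x'}}J_{r^-_x}.$$
By (1), $\partial_uJ_{u'}=0$ unless $\operatorname{supp}u$ meets the past of $\operatorname{supp}(gu')$. For either of the last two terms, this would force $\tau(x,x')\ge2\mu$, by Lemma 10(iii) and the reverse triangle inequality. The remaining commutator is a scalar, so conjugation by $S(\theta g)$ does not change it. ∎

By Wick's theorem, each coefficient of a correlation function of (5) is a finite sum of *elementary terms*. Such a term starts from a distribution of Proposition 13, multiplied by cutoffs. Each external point is then attached in one of three ways:

* by $E[h]$ to its own insertion of $\phi$;
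* by $\omega[h]$ to a vertex $\sigma\phi$;
* by $\omega[h*h]$ to another external point.

All internal variables are integrated.

**Lemma 15.** *Replace the kernels $E[h]$ in an elementary term by elements of a bounded subset of $\mathcal D'_{\Gamma_E}$, and the other attached kernels by elements of a bounded subset of $\mathcal D'_{\Gamma_+}$. The resulting distributions on $O_l^n$ are bounded in $\mathcal D'_{\Gamma_n(X_l)}$.*

*Proof.* The attached kernels have no covector with a zero entry. So the products satisfy Hörmander's criterion, and all the operations preserve bounded sets. It remains to identify the cone.

Start from the graph of Proposition 13(ii). It has at most $2n+2$ runs: two for each $\phi_g$ and two for the outer factors $S(\theta g)^{\pm1}$. A kernel with cone $\Gamma_+$ adds lines that respect the order of the operators.

For a kernel with cone $\Gamma_E$, we place the external point just before the factor containing its insertion if the covector is in $\Gamma_+$, and just after it if the covector is in $-\Gamma_+$. If the covector is conormal, we identify the external point with the insertion. A zero covector adds a vertex without lines.

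This creates at most $n$ further runs. Integration imposes $k_a=0$ at the internal vertices. ∎

Taking all kernels equal to $\delta$ shows in particular that $W^{(k)}_n\in\mathcal D'_{\Gamma_n}$.

Let $G_h$ be the Gaussian functional of $\sigma_h$, and let $G_{h;m,m'}$ be its part of bidegree $(m,m')$.

**Lemma 16.** *There are forms $U_h^{k,k'}$ with smooth $\mu$-symmetric kernels such that*
$$\langle\Psi_h^{(k)}(F),\Psi_h^{(k')}(F')\rangle=\sum_{m,m'}\big(G_{h;m,m'}\circledast U_h^{k+pm,\,k'+pm'}\big)(F,F'). \tag{6}$$
*In bidegree $(n,n')$, the form $U_h^{k,k'}$ is a polynomial of degree $n+n'$ in $(v_1,v_2)$. On $O_l^{n+n'}$, the $C^r$ norms of its coefficients are at most*
$$C\mu^{-c(k+k')-c'} . \tag{7}$$
*The constant $c$ depends only on $V$ and on the constant of Proposition 13. The constant $c'$ does not depend on $k,k',\mu$, and $C$ does not depend on $\mu$.*

*Proof.* Use independent parameters $z,z'$ in the two vectors. Let $U$ be the sum of the elementary terms without a kernel $\omega[h*h]$. Wick's theorem gives (6). The kernels of $U$ are smooth by Lemma 10(ii).

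A term of $U^{k,k'}$ in bidegree $(n,n')$ has at most $k+k'+p(n+n')$ interaction vertices and $n+n'$ insertions. By Proposition 13, the order of its internal distribution is at most $c_1(k+k')+c_2(n+n')$, where $c_1$ depends only on $V$ and on the constant of that proposition. This distribution is applied to a product of $n+n'$ smooth kernels. Leibniz's rule and Lemma 10(ii) give (7) with $c=4c_1$.

To prove symmetry we invert (6). The form $U$ is the $\circledast$-product of the full form with the Gaussian form whose two-point function has the opposite sign. Exchange two neighbouring variables of one group, with $\tau<\mu$. The terms in which they go to different factors are unchanged in total. By Lemma 14, the other terms produce two scalar commutators of opposite signs, which cancel. ∎

### 6.2 Domination of the perturbation series

**Theorem 17.** *For every $K$ there is a positive local functional $R$, with $R_n\in\mathcal D'_{\Gamma_n}$ for all $n$, such that*
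$$\sum_{k=0}^K\|\Psi^{(k)}(F)\|^2\le R(F^*F)\qquad\text{for all }F\in\mathcal U .$$

*Proof.* At each dyadic scale we give $z$ a very small numerical value and truncate the series. Truncating the vectors gives a positive form, and truncating the Wightman functions gives a local functional. We show that the forms dominate the $\Psi^{(k)}$, that the functionals can be summed, and that the difference between the two can be repaired.

**Step 1: Choice of the parameters.** With $c$ as in (7), put $a=c+1$ and $b=aK+1$. Then choose $N$ with $2N\ge ap+b$. This is possible because $c$ does not depend on $N$.

Let $\mu_j=2^{-j}$. From now on we write $h_j$ for $h_{\mu_j}$ when $j\geq1$, and we set $h_0=0$. For $j\ge1$ define
$$h_j^v=h_{j-1}+v\,\mu_j^{-b}(h_j-h_{j-1}).$$
Let $L_j\ge K$ be integers tending to infinity. Steps 3 and 4 will require that they do so slowly. Put
$$\Psi_j(F;\zeta,v)=\sum_{k\le L_j}(\mu_j^a\zeta)^k\,\Psi^{(k)}_{h_j^v}(F),$$
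$$Q_j(F,F')=\iint\langle\Psi_j(F;\zeta,v),\Psi_j(F';\zeta,v)\rangle\,d\nu(\zeta)\,d\nu(v),$$
$$W^j=\sum_{k\le L_j}w_{j,k},\qquad w_{j,k}=e^{k^2/2}\mu_j^{ak}\int W^{(k)}_{h_j^v}\,d\nu(v).$$
In each degree these sums are finite. The form $Q_j$ is positive, and the functional $W^j$ is local.

**Step 2: The forms $Q_j$ dominate the series.** Let $0\le k\le K$. In (5), drop $\sigma_h$ and replace $E[h]$ by $\delta$. The coefficient of $z^k$ in $B_h(F)\Omega$ then becomes $\Psi^{(k)}(F)$, because $k<p$.

It follows that $\|\Psi^{(k)}_{h_j}(F)-\Psi^{(k)}(F)\|^2$ is a finite sum of elementary terms, each containing one of the kernels $E[h_j]-\delta$, $\omega[h_j]$ or $\omega[h_j*h_j]$. By Lemmas 10(i) and 15, it tends to zero.

The function $h_j^v$ equals $h_{j-1}$ at $v=0$ and $h_j$ at $v=\mu_j^b$. Lemma 7, applied in $\zeta$ and in $v$, gives
$$\|\Psi^{(k)}_{h_j}(F)-\Psi^{(k)}_{h_{j-1}}(F)\|\le C\mu_j^{b-ak}Q_j(F,F)^{1/2}\le C\mu_jQ_j(F,F)^{1/2}.$$
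The constant does not depend on $j$ or $F$. We have $\Psi^{(k)}_{h_0}(F)=\delta_{k0}F_0\Omega$. Summing over $j$ and using the Cauchy–Schwarz inequality, we obtain
$$\sum_{k=0}^K\|\Psi^{(k)}(F)\|^2\le C\Big(|F_0|^2+\sum_j\mu_jQ_j(F,F)\Big). \tag{8}$$

**Step 3: The series $\sum_j\mu_jW^j$ converges.** Take $h=h_j^v$. By Lemma 10(i) and the choice of $N$, the kernels
$$E[h],\qquad\mu_j^{-ap}\omega[h],\qquad\mu_j^{-2ap}\omega[h*h]$$
are polynomials in $v$ whose coefficients are bounded, as $j$ varies, in their Hörmander spaces.

An elementary term of $W_h^{(k)}$ with $m$ factors $\sigma_h$ has $k\ge-pm$, so that $\mu_j^{ak}\le\mu_j^{-apm}$. By Lemma 15, for each $k$ the sequence $(w_{j,k})_j$ is bounded in $\prod_n\mathcal D'_{\Gamma_n}$.

We also need the local orders to be independent of $k$. Fix $n$ and $l$, and use (6) with $F=1$. Since $a>c$, the estimate (7) shows that for all large $k$ the smooth factors of $w_{j,k}$ are bounded in $C^0$ uniformly in $j$. The order on $O_l^n$ is then bounded by that of the Gaussian factors. Only finitely many other values of $k$ occur in degree $n$.

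Hence there is one space $\mathcal F$ of fixed order in which each sequence $(w_{j,k})_j$ is bounded. Let $q_1\le q_2\le\cdots$ be its seminorms, and put
$$C_L=\sup_j\sum_{k\le L}q_L(w_{j,k})<\infty .$$
We require that $C_{L_j}\le\mu_j^{-1/2}$ for large $j$. Then $\sum\mu_jW^j$ converges in $\mathcal F$ to a local functional.

**Step 4: The differences $D^j=Q_j-W^j$ are negligible.** By hermiticity,
$$W_h^{(m)}(F^*F')=\sum_{k+k'=m}\langle\Psi_h^{(k)}(F),\Psi_h^{(k')}(F')\rangle .$$
Thus $Q_j$ and $W^j$ are sums of the same terms. The first is taken over $k,k'\le L_j$ and the second over $k+k'\le L_j$. In bidegree $(n,n')$, the terms that do not cancel satisfy
$$k+k'>L_j-p(n+n'),\qquad k,k'\le L_j+p(n+n').$$

Insert (6) and expand in powers of $v$. Then $D^j_{n,n'}$ is a sum of forms $G'\circledast U'$, whose number depends only on $n$ and $n'$. Here $G'$ is a coefficient in $v$ of some $G_{h_j^v;m,m'}$, and $U'$ is smooth and $\mu_j$-symmetric. Since $a=c+1$, the estimate (7) gives, over $O_l$,
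$$\|U'\|_{C^r}\le C(L_j;n,n',r,l)\,\mu_j^{\,L_j-c''(n,n',r,l)} .$$
We require that, for large $j$, these constants $C$ be at most $\mu_j^{-1}$ for all $n,n',r,l\le L_j$. Both requirements on $L_j$ hold if it increases slowly enough. Then $U'=O(\mu_j^\infty)$ in $C^\infty$, for each $(n,n')$.

**Step 5: Repair of positivity.** Consider the positive local functionals
$$\hat G_j=\iint G_{\zeta_1h_{j-1}+\zeta_2\mu_j^{-b}(h_j-h_{j-1})}\,d\nu(\zeta_1)\,d\nu(\zeta_2).$$
They are bounded in $\prod_n\mathcal D'_{\Gamma_n}$ by Lemma 10(i). By Lemma 7, each $G'$ of Step 4 satisfies $G'\prec C_{n,n'}\hat G_j$.

Fix $n,n'$ and a real $\chi\in\mathcal D(M)$. By Lemma 8 and Step 4, there are positive local functionals $Y^j$, bounded in $C^\infty$ in every degree, such that
$$D^j_{n,n'}\circ\chi\prec(\hat G_j\circ\chi)\circledast Y^j .$$
The singularities of the right-hand side come only from the pair contractions in $\hat G_j$. These functionals are therefore bounded in a space $\mathcal F'$ of fixed order which depends only on the sequence $(\hat G_j)$, and not on $n,n',\chi$.

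Summing with the weights $\mu_j$, we see that $D=\sum\mu_jD^j$ satisfies the hypothesis of Lemma 9. So $D\prec Y$ for some positive local $Y\in\mathcal F'$. Consequently
$$\Big(\sum_j\mu_jW^j+Y\Big)(F^*F)\ge\sum_j\mu_jQ_j(F,F).$$
Let $\mathbf 1$ be the functional $F\mapsto F_0$. By (8), a constant multiple of $\mathbf 1+\sum\mu_jW^j+Y$ has all the required properties. ∎

## 7. Existence and singularities of the interacting fields

*Proof of Theorem 1.* Write $\Psi^{(k)}$ for $\Psi^{(k)}(F)$. For $|\lambda|\le1$,
$$\sum_{k\le K}\lambda^kW^{(k)}(F^*F)=\Big\|\sum_{k\le K}\lambda^k\Psi^{(k)}\Big\|^2-\sum_{\substack{k,k'\le K\\k+k'>K}}\lambda^{k+k'}\langle\Psi^{(k)},\Psi^{(k')}\rangle .$$
The last sum is bounded in absolute value by $(K+1)|\lambda|^{K+1}\sum_{k\le K}\|\Psi^{(k)}\|^2$. Take for $R$ the functional of Theorem 17 multiplied by $K+1$. Then $W_\lambda$ is a state. Local commutativity and membership in $\mathcal D'_{\Gamma_n}$ are linear conditions, satisfied by $R$ and by each $W^{(k)}$. The reconstruction theorem [6, Thm. 3.1] gives the field. ∎

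Theorem 17 also shows that $R\pm W^{(k)}$ is positive for $k\le K$. Thus every coefficient of renormalized perturbation theory is a difference of two positive local functionals satisfying the microlocal spectrum condition.

*Proof of Corollary 2.* Suppose that a covector lies outside $\mathrm{WF}(W_{\lambda,n})$ for $K+2$ values of $\lambda$ of the same sign. Inverting a Vandermonde matrix shows that it lies outside every $\mathrm{WF}(W^{(k)}_n)$ with $k\le K$. We apply this to a countable dense subset of each $\mathrm{WF}(W_n^{(k)})$ and use the fact that wavefront sets are closed. ∎

*Proof of Corollary 3.* The cones $\Gamma_n$ do not depend on $K$. Let $W_\lambda^K$ be the states of Theorem 1, and let $q_i$ be the given seminorms. There are numbers $\lambda_K\downarrow0$ such that
$$q_i\Big(W^K_\lambda-\sum_{k\le m}\lambda^kW^{(k)}\Big)\le|\lambda|^m\qquad\text{for } i,m\le K,\quad|\lambda|\le\lambda_K .$$
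We use $W_\lambda^K$ when $\lambda_{K+1}<|\lambda|\le\lambda_K$. ∎

**Example.** Take the massless field on four-dimensional Minkowski space, with $V=-\phi^4$. Let $x_2,x_3,x_4$ be distinct points of the unit circle in the plane $x^0=x^3=0$, all different from $(0,-1,0,0)$. Let $x_1=(t,1,0,0)$.

Away from pairs joined by light rays, the first-order term of $[[[\Phi(x_1),\Phi(x_2)],\Phi(x_3)],\Phi(x_4)]$ is a nonzero multiple of
$$\int\Delta_R(x_1-y)\prod_{i=2}^4\Delta_R(y-x_i)\,dy ,$$
where $\Delta_R$ is the retarded fundamental solution. The three future light cones meet in the hyperbola $y=(\cosh u,0,0,\sinh u)$. For $t>2$ the integral is therefore a nonzero multiple of
$$\int\delta(t^2-2t\cosh u)\,du=\frac2{t\sqrt{t^2-4}} .$$
This is unbounded as $t\downarrow2$, although no two of the four points are then joined by a light ray. By Corollary 2, for $K\ge1$ and all but countably many $\lambda$, the distribution $W_{\lambda,4}$ is singular at some ordering of these points. The singularity is produced by a collision at the point $(1,0,0,0)$.

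## 8. Conclusion

Positivity, local commutativity and the microlocal spectrum condition admit interacting solutions on every globally hyperbolic spacetime of dimension $d\geq3$. These solutions reproduce renormalized perturbation theory to any prescribed order. The functional analysis of $\mathcal D'_\Gamma$ enters twice: its bounded sets control the probe uniformly in the scale, and its completeness allows the sums over scales and degrees.

The result holds for both signs of the coupling and for non-renormalizable polynomials. Hence no restriction on the sign or on the degree of a polynomial interaction can be derived from these three axioms and the perturbation series alone. Such a restriction needs further input, for example a ground state or a bound on the short-distance behaviour. Whether the $\phi^4$ series is the expansion of a theory satisfying all the Osterwalder–Schrader axioms, as conjectured in [21], is not decided by our method.
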